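\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pF}{p_{\mathrm{Fuj}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Blow-up slower than scaling]{Blow-up slower than scaling for heat equations with a Riesz potential source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how nonnegative solutions of
\[
u_t+(-\Delta)^{\beta/2}u=I_\alpha(u^p),\qquad x\in\R^n,\ t>0,
\]
cease to exist, where $0<\alpha<n$, $0<\beta\le2$ and $p>n/(n-\alpha)$. Scaling predicts the blow-up rate $(T-t)^{-(\alpha+\beta)/(\beta(p-1))}$. We prove that blow-up is slower by a power of $T-t$. This holds for all bounded, compactly supported data below the Fujita exponent. For every $p$, it holds for almost every multiple of any datum of size $O((1+|x|)^{\alpha-n})$.

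We also identify a new threshold, $p_c=(n+\alpha)/(n-\alpha)$, which does not depend on $\beta$. Blow-up is slower than $(T-t)^{-1/(p-1)}$ if $p<p_c$, and faster along a sequence of times if $p>p_c$. If $p=p_c$, it has exactly this rate, and the normalized solution converges to a single extremal of the Sobolev inequality.

Finally, for $p$ close to $n/(n-\alpha)$, every solution stays bounded up to its finite maximal time and is identically infinite afterwards. The proofs rest on a differential Harnack inequality with a gain due to the Riesz kernel, a comparison principle of Kneser--Poulsen type, and an invariant cone of Kelvin inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the behavior, near the maximal existence time $T$, of nonnegative solutions of
\begin{equation}\label{eq}
\begin{cases}
u_t+(-\Delta)^{\beta/2}u=I_\alpha(u^p),& x\in\R^n,\ t>0,\\
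u(x,0)=u_0(x),& x\in\R^n.
\end{cases}
\end{equation}
Here $I_\alpha f=(-\Delta)^{-\alpha/2}f=A_\alpha|x|^{\alpha-n}*f$. Throughout, $n\ge1$, $0<\alpha<n$, $0<\beta\le2$ and $p>n/(n-\alpha)$. We write
\[
\gamma=n-\alpha,\qquad \nu=\frac{\alpha+\beta}{p-1},\qquad \jb{x}=(1+|x|^2)^{1/2},\qquad \omega(x)=\jb{x}^{-\gamma}.
\]
The equation is invariant under $u\mapsto\lambda^\nu u(\lambda x,\lambda^\beta t)$. Scaling therefore predicts a singularity of width $(T-t)^{1/\beta}$ and height
\begin{equation}\label{scal}
(T-t)^{-\nu/\beta}=(T-t)^{-\frac1{p-1}\left(1+\frac\alpha\beta\right)}.
\end{equation}

\subsection{Historical background}

\subsubsection{Local sources}
For $u_t-\Delta u=u^p$ the scaling rate is $(T-t)^{-1/(p-1)}$, and comparison with the ODE shows that no solution blows up more slowly. The matching upper bound goes back to Friedman and McLeod \cite{FM} for solutions increasing in time, and to Giga and Kohn \cite{GK} for Sobolev subcritical $p$. Quittner \cite{Q} proved the Liouville theorem that makes it universal in this range. For large $p$ there are faster solutions \cite{HV}. Recent work on fractional diffusion includes \cite{MT,GOX}.

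\subsubsection{Convolution sources}
Cazenave, Dickstein and Weissler \cite{CDW} found that a source with memory can have a Fujita exponent different from the one suggested by scaling. In that model the blow-up rate still obeys scaling in the Fujita range \cite{FK}.

Problem \eqref{eq} with $\beta=2$ was introduced by Mitidieri and Pohozaev \cite{MP}. Fino and Torebek \cite{FT} confirmed their conjecture on global existence and showed, for all $\beta$, that the Fujita exponent is
\[
\pF=\frac{n+\beta}{n-\alpha}.
\]
They construct solutions in $L^s\cap L^\infty$ for $n/\gamma<s<n(p-1)/\alpha$. For $p\le\pF$ and nontrivial nonnegative data, they prove that $\|u(t)\|_s+\|u(t)\|_\infty$ becomes infinite in finite time. We know of no earlier result on the rate, set or profile of blow-up for \eqref{eq}.

\subsubsection{Integral flows}
The closest work on profiles is that of Xiong \cite{X}, who studied flows driven by Riesz potentials on compact manifolds, without diffusion. He obtained blow-up profiles in the subcritical case and convergence of the critical flow on the sphere. In \eqref{eq}, diffusion breaks the conformal invariance, and mass can escape to infinity.

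\subsection{Motivation}
Question 2 of \cite{FT} asks whether nonexistence of global solutions can be understood as blow-up. The answer given there leads to three further questions.
\begin{description}
\item[Question 1] Scaling gives the wrong Fujita exponent. Does it give the right blow-up rate?
\item[Question 2] What does a solution look like near $T$, and which exponents separate different behaviors?
\item[Question 3] Does $u$ itself become unbounded, or can the $L^s$ norm blow up alone?
\end{description}

\subsection{Main results}
Let $X$ be the space of measurable functions with $\|v\|_X=\sup|v|/\omega<\infty$. We always assume
\[
0\le u_0\in X,\qquad u_0\not\equiv0.
\]
This class is natural, since every nontrivial solution dominates a multiple of $\omega$ at positive times. Put $\A=(-\Delta)^{\beta/2}$ and $S(t)=e^{-t\A}$.

\begin{definition}
The Picard iterates for
\begin{equation}\label{mild}
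u(t)=S(t)u_0+\int_0^tS(t-s)I_\alpha(u^p(s))\,ds,
\end{equation}
started from $S(t)u_0$, increase to the \textbf{minimal solution} $u=\U[u_0]$, with values in $[0,\infty]$. Its \textbf{maximal time} $T=T[u_0]$ is the supremum of those $t$ for which $u$ is bounded in $X$ on $[0,t]$.
\end{definition}

By Lemma \ref{basic}, $u$ is the mild solution of \cite{FT} on $[0,T)$, and $T$ is the maximal time defined there.

\begin{theorem}[Blow-up is slower than scaling]\label{A}
There is $\theta=\theta(n,\alpha,p)\in(0,1)$ such that, if $T<\infty$, then
\begin{equation}\label{rate}
\|u(t)\|_\infty\le C(T-t)^{-\frac1{p-1}\left(1+\frac{\theta\alpha}2\right)},\qquad 0<t<T,
\end{equation}
with $C$ depending on $u$, in each of the following cases.
\begin{itemize}
\item[(i)] $p<\pF$ and $u_0$ has compact support.
\item[(ii)] $p$ is arbitrary and $u_0=\lambda\varphi$, where $0\le\varphi\in X$ and $\lambda>0$ lies outside a Lebesgue null set depending on $\varphi$.
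\item[(iii)] $p$ is arbitrary and $u$ is nondecreasing in time.
\end{itemize}
Moreover, for each $\varphi$, the set of $\lambda$ for which $T<\infty$ and $\limsup_{t\to T}(T-t)^{\nu/\beta}\|u(t)\|_\infty>0$ has Hausdorff dimension at most $\theta\beta/2<1$.
\end{theorem}

The next two theorems have no exceptional set. Let $p_c=(n+\alpha)/(n-\alpha)$. The positive solutions of $W=I_\alpha(W^{p_c})$ in $\dot H^{\alpha/2}$ are the \emph{bubbles} \cite{CLO,Li}
\[
W(x)=c_{n,\alpha}\Big(\frac{L}{L^2+|x-x_0|^2}\Big)^{\gamma/2},\qquad L>0,\ x_0\in\R^n.
\]

\begin{theorem}[The threshold $p_c$]\label{B}
Let $T<\infty$. In {\rm(ii)} and {\rm(iii)} assume also that $u_0\in L^2$.
\begin{itemize}
\item[(i)] If $p<p_c$, then $(T-t)^{1/(p-1)}\|u(t)\|_\infty\to0$ as $t\to T$.
\item[(ii)] If $p=p_c$, there is a bubble $W$ such that
\[
\big((p-1)(T-t)\big)^{1/(p-1)}u(t)\to W\quad\text{in }\dot H^{\alpha/2}\cap L^\infty\text{ as }t\to T.
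\]
\item[(iii)] If $p>p_c$, then $(T-t)^{1/(p-1)}\|u(t)\|_\infty$ has positive lower limit and infinite upper limit as $t\to T$.
\end{itemize}
Furthermore, if $p\le p_c$ and $0<t_0<T$, there is $\ell>0$ such that
\begin{equation}\label{harn}
\Big|\log\frac{u(x,t)}{u(y,t)}\Big|\le\gamma\arsinh\frac{|x-y|}{2\ell},\qquad x,y\in\R^n,\ t_0\le t<T.
\end{equation}
In particular, the blow-up set is then either empty or all of $\R^n$.
\end{theorem}

\begin{theorem}[Bounded solutions that cannot be continued]\label{C}
There is $p_0=p_0(n,\alpha,\beta)>n/(n-\alpha)$ with the following property. If $p<p_0$, then for every $u_0$ we have $T<\infty$ and
\[
\sup_{0<t<T}\|u(t)\|_\infty<\infty,\qquad u(x,t)=\infty\quad\text{for all }x\in\R^n,\ t>T.
\]
\end{theorem}

\begin{remark}${}$
\begin{itemize}
\item[(a)] Since $\theta/2<1/\beta$, estimate \eqref{rate} improves on \eqref{scal} by a power, even for $\beta=2$. There is no Sobolev restriction in Theorem \ref{A}(ii), and $T[\lambda\varphi]<\infty$ for all large $\lambda$ by Lemma \ref{kaplan}.
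\item[(b)] If $\alpha\ge\beta$, then $\pF\le p_c$, and Theorem \ref{B}(i)--(ii) covers the whole Fujita range with its endpoint. If $\alpha\le\beta$, every nontrivial solution blows up at $p=p_c$.
\item[(c)] In the range of Theorem \ref{C}, the blow-up found in \cite{FT} is carried entirely by the $L^s$ norm. It takes place in the tail of the solution.
\item[(d)] We do not determine the exact rate of unbounded solutions for $p\ne p_c$, nor the best values of $\theta$ and $p_0$. We also do not know whether exceptional values of $\lambda$ occur.
\end{itemize}
\end{remark}

The main tool for Theorem \ref{A} is the inequality $-\Delta u\le Ku^{1-\theta}(\partial_\lambda u)^\theta$, where $\lambda$ is the logarithm of the amplitude of the data. It is in the spirit of the Li--Yau estimate \cite{LY}. Convexity alone gives $\theta=1$, and the Riesz kernel gives $\theta<1$. The inequality turns regularity of $T$ with respect to the amplitude into a blow-up rate. This regularity holds almost everywhere by monotonicity, as in Struwe's trick \cite{St}. Below $\pF$ it follows from a nonlinear analogue of the Kneser--Poulsen inequality. Related monotonicity results for unions of balls and for linear heat flow appear in \cite{Cs,BC,BCT,AL}.

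Inequality \eqref{harn} uses Li's integral form of moving spheres \cite{Li}. Reflection arguments give Harnack inequalities for conformal flows \cite{Ye}. Here the inequalities for all centers together form a translation invariant convex cone, which diffusion preserves. Theorem \ref{B}(ii) also uses Brendle's one-sided energy inequality for the Yamabe flow \cite{Br}, which we prove in the form needed here.

\section{Preliminaries}

The kernel $S(x,t)$ of $S(t)$ and the Riesz kernel are positive mixtures of centered Gaussians. For $t$ in compact subsets of $(0,\infty)$ we have $|\nabla^jS(x,t)|\le C_j\jb{x}^{-n-\beta-j}$. The elementary bound $|\A\jb{x}^{-\sigma}|\le C\jb{x}^{-\sigma}$, uniform in $0<\sigma\le n$, gives
\begin{equation}\label{wt}
e^{-Ct}\jb{x}^{-\sigma}\le S(t)\jb{x}^{-\sigma}\le e^{Ct}\jb{x}^{-\sigma}.
\end{equation}
Since $|x-y|\le\jb{x}\jb{y}$ and $\jb{x}\le|x-y|+\jb{y}$, every $f\ge0$ satisfies
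\begin{equation}\label{riesz}
I_\alpha f\ge A_\alpha\,\omega\int f\omega,\qquad I_\alpha(f\omega)\le C\|I_\alpha f\|_\infty\,\omega.
\end{equation}
The map $\U$ is order preserving and commutes with scaling. Also $\U[\lambda u_0]\ge\lambda\U[u_0]$ for $\lambda\ge1$. By Tonelli's theorem, \eqref{mild} can be restarted at any time.

We call $v\in C^2(\R^n)$ \emph{regular} if $v\ge c\,\omega$ and $|\nabla^jv|\le C\omega$ for $j\le2$, with $c>0$.

\begin{lemma}\label{basic}
We have $T>0$, and $u(t)$ is regular, locally uniformly in $t\in(0,T)$. If $T<\infty$, then $\|I_\alpha(u^{p-1}(t))\|_\infty$ is unbounded on $(0,T)$. So is $\|u(t)\|_s+\|u(t)\|_\infty$ whenever $n/\gamma<s<n(p-1)/\alpha$.
\end{lemma}

\begin{proof}
As $(p-1)\gamma>\alpha$, \eqref{riesz} gives $I_\alpha(\omega^p)\le C\omega$. The contraction principle then applies in $X$, for a time depending only on $\|u_0\|_X$. By \eqref{riesz} and Gronwall's lemma, a bound on $I_\alpha(u^{p-1})$ gives a bound in $X$. By H\"older's inequality, a bound in $L^s\cap L^\infty$ gives a bound on $I_\alpha(u^{p-1})$.

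The lower bound $u\ge c\,\omega$ follows from \eqref{wt} and \eqref{riesz}. For the derivatives, let $X^\sigma$ consist of the functions with $\|v\|_{C^\sigma(B_1(x))}\le C\omega(x)$, and let $X^0=X$. Split the Riesz kernel into a compactly supported part and a smooth part whose derivatives are $O(\omega)$. This shows that $c\,\omega\le v\in X^\sigma$ implies $I_\alpha(v^p)\in X^{\sigma'}$ for all $\sigma'<\sigma+\alpha$. The operator $S(t)$ is bounded on each $X^\sigma$, and it maps $X$ into $X^\sigma$ for $t>0$. Restarting \eqref{mild} finitely many times gives $u(t)\in X^3$.
\end{proof}

The next lemma uses Kaplan's method \cite{K}. Its constant will matter in Section \ref{secC}. Put
\[
\kappa=\gamma-\frac\alpha{p-1}\in(0,\gamma).
\]

\begin{lemma}\label{kaplan}
Let $\kappa<b\le\gamma$, $0<\tau\le R^\beta$ and $\zeta(x)=R^{-n}\jb{(x-x_0)/R}^{-\alpha-b}$. Assume either that $t+\tau\le T$, or that $b=\gamma$ and $u(x_1,t+\tau)<\infty$ for some $x_1$. Then
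\begin{equation}\label{kap}
\Big(\int u(t)\zeta\Big)^{p-1}\le\frac{Cb}{(b-\kappa)^{p-1}}\,\frac1{R^\alpha\tau}.
\end{equation}
The constant $C=C(n,\alpha,\beta,p)$ stays bounded as $p\downarrow n/\gamma$.
\end{lemma}

\begin{proof}
By scaling and translation, take $R=1$, $x_0=0$ and $\tau\le1$. Integration over $|y|\ge\jb{x}$ gives
\begin{equation}\label{Iz}
I_\alpha\zeta(x)\ge\frac cb\jb{x}^{-b}.
\end{equation}
Let $Y(s)=\int u(t+s)\zeta$. Since $\alpha p/(p-1)=n-\kappa$, H\"older's inequality gives
\[
Y^p\le\Big(\int\jb{x}^{-n-(b-\kappa)}\Big)^{p-1}\int u^p\jb{x}^{-b}\le\frac{C}{(b-\kappa)^{p-1}}\int u^p\jb{x}^{-b}.
\]
Under either hypothesis $Y$ is finite a.e.\ on $(0,\tau)$. Under the second, this is because $\int_t^{t+\tau}\!\int u^p\omega<\infty$ by \eqref{riesz}. Testing \eqref{mild} with $\zeta$ and using \eqref{wt}, we obtain
\[
Y(s)\ge Z(s):=cY(0)+k\int_0^sY^p,\qquad k=\frac{c(b-\kappa)^{p-1}}b.
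\]
Thus $Z$ is finite on $[0,\tau)$ and $Z'\ge kZ^p$. Hence $(p-1)k\tau Z(0)^{p-1}\le1$.
\end{proof}

\section{A differential Harnack inequality}

Fix a smooth $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$, and put $\chi_R=\chi(\cdot/R)$. Then
\begin{equation}\label{cut}
\big|\Delta\big((1-\chi_R)|y|^{-\gamma}\big)\big|\le CR^{-2}|y|^{-\gamma}.
\end{equation}

\begin{lemma}\label{gain}
There is $\theta=\theta(n,\alpha,p)\in(0,1)$ with the following property. Let $v$ be regular, $0<\phi\in X$, $K>0$, and
\begin{equation}\label{cone}
-\Delta v\le Kv^{1-\theta}\phi^\theta.
\end{equation}
Then $F=I_\alpha(v^p)$ and $\Phi=pI_\alpha(v^{p-1}\phi)$ satisfy $-\Delta F\le KF^{1-\theta}\Phi^\theta$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for a sequence $\theta=1-\eta$ with $\eta\downarrow0$ and $\eta\le1/2$. Absorbing $K$ into $\phi$ and translating, we may assume that $K=1$ and that the conclusion fails at $0$.

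Put $f=v^p$ and $\psi=\phi/v$. Let $\E$ denote integration against the probability measure proportional to $|y|^{-\gamma}f(y)\,dy$. Hypothesis and conclusion are invariant under $(v,\phi)\mapsto(v(\mu\,\cdot),\mu^{2/\theta}\phi(\mu\,\cdot))$, so we may assume $\E\psi=1$. Then
\begin{equation}\label{fail}
p^\theta<\frac{-\Delta F(0)}{F(0)}=\E\Big[\frac{-\Delta f}f\Big],\qquad \frac{-\Delta f}f\le p\psi^\theta-p(p-1)|\nabla\log v|^2.
\end{equation}
Jensen's inequality gives $\E\psi^\theta\le1$. Since $1-p^{-\eta}\le\eta\log p$, it follows that
\begin{equation}\label{small}
1-\E\psi^\theta\le\eta\log p,\qquad (p-1)\,\E|\nabla\log v|^2\le\eta\log p.
\end{equation}

\emph{Step 1. A fixed ball carries part of the mean of $\psi$.} Split the expectation in \eqref{fail} with $\chi_R$, and integrate by parts in the outer piece. By \eqref{cut},
\[
1\le p\,\E[\psi^\theta1_{B_{2R}}]+CR^{-2}.
\]
Fix $R$ with $CR^{-2}\le1/2$, and let $B=B_{2R}$. By Jensen's inequality,
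\begin{equation}\label{ball}
\E[\psi1_B]\ge(2p)^{-2}.
\end{equation}

\emph{Step 2. The probability $m=\E1_B$ tends to zero.} Let $w(r)$ be the restriction of $f^{1/2}$ to a ray, and let $L\ge2R$. There is $r_1\in(L,2L)$ with $w(r_1)^2\le CL^{-\alpha}\int_0^\infty w^2r^{\alpha-1}dr$. For $r<2R$ we have $w(r)^2\le2w(r_1)^2+4L\int_r^{2L}(w')^2$. Hence
\[
\int_0^{2R}w^2r^{\alpha-1}dr\le C(R/L)^\alpha\int_0^\infty w^2r^{\alpha-1}dr+CL^2\int_0^\infty(w')^2r^{\alpha-1}dr.
\]
Integrating over directions and using \eqref{small}, we get $m\le C(R/L)^\alpha+CL^2\eta$. As $L$ is arbitrary, $m\to0$.

\emph{Step 3. Contradiction.} Fix $\Lambda>1$. Young's inequality gives
\[
\psi^\theta\le\theta\Lambda^{-\eta}\psi+\eta\Lambda\ \text{ on }B,\qquad \psi^\theta\le\theta\psi+\eta\ \text{ outside }B.
\]
Therefore $\E\psi^\theta\le1-\theta(1-\Lambda^{-\eta})\E[\psi1_B]+\eta\Lambda m$. By \eqref{small} and \eqref{ball},
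\[
\frac{\theta}{(2p)^2}\,\frac{1-\Lambda^{-\eta}}\eta\le\log p+\Lambda m.
\]
In the limit we obtain $\log\Lambda\le(2p)^2\log p$, which is false for large $\Lambda$.
\end{proof}

From now on $\theta$ is this number.

\begin{lemma}\label{holder}
Let $0<t_0<T<\infty$ and $\theta\beta/2<\mu\le1$. Suppose that
\begin{equation}\label{lip}
T[e^\delta u(t_0)]\ge T-t_0-C_0\delta^\mu\quad\text{for all small }\delta>0.
\end{equation}
Then $\|u(t)\|_\infty\le C(T-t)^{-\frac1{p-1}\left(1+\frac{\theta\alpha}{2\mu}\right)}$.
\end{lemma}

\begin{proof}
The function $v=u(t_0)$ is regular, so $-\Delta v\le Kv$ for some $K>0$. Let $u^\lambda$ be the solution with value $e^\lambda v$ at time $t_0$, and let $u_k^\lambda$ be its Picard iterates. These are regular and continuously differentiable in $\lambda$.

By H\"older's inequality, the set of pairs satisfying \eqref{cone} is closed under sums and under convolution with positive kernels. By Lemma \ref{gain} and induction, it contains $(u_k^\lambda(t),\partial_\lambda u_k^\lambda(t))$ for every $k$.

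For $\delta>0$ we have $a^{1-\theta}b^\theta\le\delta^{-\theta}(a+\delta b)$. With $R^2=\delta^\theta/K$, this gives
\[
R^2\Delta u_k^\lambda+u_k^\lambda+\delta\,\partial_\lambda u_k^\lambda\ge0.
\]
Thus $s\mapsto e^se^{sR^2\Delta}u_k^{s\delta}(t)$ is nondecreasing. Comparing $s=0$ with $s=1$ and letting $k\to\infty$, we obtain
\begin{equation}\label{int}
u(t)\le e\cdot e^{R^2\Delta}u^\delta(t).
\end{equation}

For $t$ near $T$, choose $\delta$ so that $C_0\delta^\mu=(T-t)/2$. By \eqref{lip}, $u^\delta$ exists for a further time $\tau=(T-t)/2$ after $t$. Also $R=c(T-t)^{\theta/(2\mu)}$, so $R^\beta\ge\tau$ near $T$. The kernel of $e^{R^2\Delta}$ is at most $CR^{-n}\jb{x/R}^{-n}$. Lemma \ref{kaplan} with $b=\gamma$ therefore bounds the right side of \eqref{int} by $C(R^\alpha\tau)^{-1/(p-1)}$.
\end{proof}

\section{Blow-up rate}

\begin{proof}[Proof of Theorem \ref{A}-(ii), (iii) and the dimension bound]
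The function $\lambda\mapsto T[\lambda\varphi]$ is nonincreasing. On the interior of the interval where it is finite, its derivative is minus a Radon measure. The upper $\mu$-density of a Radon measure is finite outside an $\mathcal H^\mu$-null set \cite[Theorem 6.9]{Ma}. Hence, for $\mathcal H^\mu$-a.e.\ $\lambda$ in this interval, $u_0=\lambda\varphi$ satisfies $T[e^\delta u_0]\ge T-C_0\delta^\mu$ for small $\delta$.

Since $\U[e^\delta u_0](t_0)\ge e^\delta u(t_0)$, this implies \eqref{lip}. Lemma \ref{holder} with $\mu=1$ gives (ii). For every $\mu>\theta\beta/2$ the exponent in that lemma is less than $\nu/\beta$, which gives the dimension bound.

In case (iii), the function $G(s)=\int u^p(s)\omega$ is nondecreasing. It is not constant, because $T<\infty$. Choose $0<t_1<t_0<T$ with $G(t_1)<G(t_0)$. For small $h>0$, \eqref{mild} and \eqref{riesz} give
\[
u(t_0+h)-u(t_0)\ge c\,\omega\int_0^{t_0}\big(G(s+h)-G(s)\big)\,ds\ge c'h\,\omega.
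\]
So $u(t_0+h)\ge e^{c''h}u(t_0)$, and \eqref{lip} holds with $\mu=1$.
\end{proof}

For part (i) we show that moving the components of the data closer together increases the solution.

\begin{lemma}[Contraction lemma]\label{KP}
Let $\pi$ be a positive Radon measure on $(0,\infty)\times\R^n$, and let
\[
v^\varepsilon(x)=\int e^{-a|x-\varepsilon y|^2}\,d\pi(a,y),\qquad \tfrac12\le\varepsilon\le1.
\]
Then $\U[v^1](x,t)\le\U[v^\varepsilon](\varepsilon x,t)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A cone of functions with one more variable.} We consider smooth functions $U(x,\varrho,\varepsilon)\ge0$ on $\R^n\times[0,\infty)\times[\frac12,1]$ which are bounded together with all their derivatives. Let $\nabla$ and $\Delta$ act in $x$, and put
\begin{gather*}
J=-\tfrac12(x\cdot\nabla+\varepsilon\partial_\varepsilon),\qquad D=-\partial_\varrho,\\
L_\xi=J+\xi\cdot\nabla+|\xi|^2D,\qquad \mathcal B=4DJ-\Delta-2nD.
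\end{gather*}
Let $\mathcal K$ be the convex cone of such $U$ with $\mathcal BU\ge0$ and $L_\xi U\ge0$ for all $\xi\in\R^n$.

The function $U=e^{-a(|x-\varepsilon y|^2+\varrho)}$ belongs to $\mathcal K$, since $\mathcal BU=0$ and $L_\xi U=a|x-\varepsilon y-\xi|^2U$.

Every $U\in\mathcal K$ satisfies $|\nabla U|^2\le4\,DU\,JU$, because the quadratic $\xi\mapsto L_\xi U$ is nonnegative. If $f\ge0$ is smooth, convex and nondecreasing, then
\[
L_\xi f(U)=f'L_\xi U,\qquad \mathcal Bf(U)=f'\mathcal BU+f''\,(4\,DU\,JU-|\nabla U|^2).
\]
Hence $f(U)\in\mathcal K$.

\emph{Step 2. An extension of the heat semigroup that preserves $\mathcal K$.} Fix $s>0$. Take independent random variables as follows: $Z$ is centered Gaussian with covariance $2s\,\mathrm{Id}$, $\mathcal N$ is Poisson with mean $\varrho/(4s)$, and $e_1,e_2,\dots$ are exponential with mean $4s$. Define
\[
\mathcal P_sU=\E\,U(x+Z,\,e_1+\dots+e_{\mathcal N},\,\varepsilon),\qquad \mathcal RU=\E\,U(x,\varrho+e_1,\varepsilon).
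\]
At $\varrho=0$ we have $\mathcal P_sU=e^{s\Delta}U(\cdot,0,\varepsilon)$.

The operator $\mathcal R$ commutes with $J$, $D$ and $\nabla$, and integration by parts gives $\mathcal R(1+4sD)=1$. Differentiating the Poisson weights gives $\partial_\varrho\mathcal P_s=\mathcal P_s(\mathcal R-1)/(4s)$. Together with the Gaussian identity $\E[Zh(x+Z)]=2s\,\E\nabla h(x+Z)$, this yields
\[
D\mathcal P_s=\mathcal P_s\mathcal RD,\qquad J\mathcal P_s=\mathcal P_s(J+s\Delta).
\]
In particular, $\mathcal P_s$ does not increase the supremum norm of any derivative. Moreover,
\[
\mathcal B\mathcal P_s=\mathcal P_s\mathcal R\big[4D(J+s\Delta)-(1+4sD)\Delta-2nD\big]=\mathcal P_s\mathcal R\mathcal B
\]
and
\[
L_\xi\mathcal P_sU=\mathcal P_s\mathcal R\big[(1+4sD)(J+s\Delta+\xi\cdot\nabla)+|\xi|^2D\big]U.
\]
On the other hand, the Gaussian identity gives
\begin{multline*}
\E\big[(\mathcal RL_{\xi+Z}U)(x+Z,e_1+\dots+e_{\mathcal N},\varepsilon)\big]\\
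=\mathcal P_s\mathcal R\big[J+\xi\cdot\nabla+2s\Delta+(|\xi|^2+4s\,\xi\cdot\nabla+2ns+4s^2\Delta)D\big]U.
\end{multline*}
Subtracting, we see that $L_\xi\mathcal P_sU$ equals this expectation plus $s\,\mathcal P_s\mathcal R\mathcal BU$. Both terms are nonnegative for $U\in\mathcal K$. Thus $\mathcal P_s\mathcal K\subset\mathcal K$.

\emph{Step 3. Conclusion.} We have $S(t)=\int e^{s\Delta}\,d\eta_t(s)$ with a probability measure $\eta_t$, and $I_\alpha=\Gamma(\alpha/2)^{-1}\int_0^\infty s^{\alpha/2-1}e^{s\Delta}\,ds$. Truncate the last integral to a bounded interval, restrict $\pi$ to a compact set, and replace $u^p$ by $(u+\delta)^p$.

Now run the Picard iteration with $\mathcal P_s$ in place of $e^{s\Delta}$ and with datum $\int e^{-a(|x-\varepsilon y|^2+\varrho)}d\pi$. By Steps 1 and 2, every iterate $U$ lies in $\mathcal K$ at each time. Since $JU=L_0U\ge0$, the function $\varepsilon\mapsto U(\varepsilon x,0,\varepsilon)$ is nonincreasing. At $\varrho=0$ these are the iterates of the truncated problem on $\R^n$.

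Let $\delta\to0$ by dominated convergence. Then remove the truncations and pass to the limit of the iterates by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}-(i)]
The condition $p<\pF$ means $\nu>\gamma$. We may assume that $u$ is unbounded. Let $u_0$ be supported in $B_{R_0}$.

\emph{Step 1. The quantity $m(t)=\int_0^t\!\int u^p\omega$ tends to infinity as $t\to T$.} Take a half-space containing $B_{R_0}$, and let $\bar x$ denote reflection in its boundary. The property that $v(x)\ge v(\bar x)$ in this half-space is preserved by sums, powers, and convolution with radially decreasing kernels. Hence $u(t)$ has it, and $\|u(t)\|_\infty=\sup_{|x|\le R_0}u(x,t)$.

The kernel of $S(\tau)I_\alpha$ is at most $C(\tau^{1/\beta}+|x|)^{-\gamma}$. Let $N(t)=\sup_{s\le t}\|u(s)\|_\infty$ and $r\le1$. Separating the region $\tau\le r^\beta$, $|x|\le r$ from its complement, we obtain
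\[
N\le\|u_0\|_\infty+Cr^{\alpha+\beta}N^p+Cr^{-\gamma}m.
\]
For large $N$, choose $r$ so that the middle term is $N/2$. Then $N\le C+CN^{\gamma/\nu}m$, which proves the claim.

\emph{Step 2. Verification of \eqref{lip}.} For $t_0\in[T/2,T)$ write
\[
v=u(t_0)=S(t_0)u_0+I_\alpha g,\qquad g=\int_0^{t_0}S(t_0-s)u^p(s)\,ds.
\]
By \eqref{riesz}, $v\ge c\,m(t_0)\,\omega$. The functions
\[
v^\varepsilon(x)=\int S(x-\varepsilon y,t_0)u_0(y)\,dy+A_\alpha\int|x-\varepsilon y|^{-\gamma}g(y)\,dy
\]
have the form required in Lemma \ref{KP}, and $v^1=v$. The gradient bound on $S$ and the homogeneity of the Riesz kernel give
\[
\varepsilon^\gamma v^\varepsilon(\varepsilon x)\le v(x)+C(1-\varepsilon)\omega(x)\le\Big(1+\frac{C(1-\varepsilon)}{m(t_0)}\Big)v(x),
\]
with constants independent of $t_0$. By Step 1 we can fix $t_0$ so that the last factor is at most $e^\delta:=\varepsilon^{-(\nu-\gamma)/2}$ for all $\varepsilon\in[\frac12,1]$. Then $e^\delta v^\varepsilon(\varepsilon x)\le\varepsilon^{-\nu}v(x)$. Lemma \ref{KP}, comparison and scaling give
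\[
\U[e^\delta v](x,t)\le\U[e^\delta v^\varepsilon](\varepsilon x,t)\le\varepsilon^{-\nu}\,\U[v](x,\varepsilon^{-\beta}t).
\]
Hence $T[e^\delta v]\ge\varepsilon^\beta(T-t_0)\ge T-t_0-C\delta$, and Lemma \ref{holder} applies with $\mu=1$.
\end{proof}

\section{Harnack inequality and the case $p<p_c$}

Let $\mathcal C_\ell$ be the set of functions $v\ge0$ such that
\[
v(x)\le v(y)\exp\Big(\gamma\arsinh\frac{|x-y|}{2\ell}\Big)\quad\text{for all }x,y\in\R^n.
\]
This is a translation invariant convex cone, so $S(t)$ preserves it. It shrinks as $\ell$ grows.

\begin{lemma}\label{kelvin}
Let $p\le p_c$ and $\Lambda=p_c/p$. If $v\in\mathcal C_\ell\cap X$, then $I_\alpha(v^p)\in\mathcal C_{\Lambda\ell}$.
\end{lemma}

\begin{proof}
Take any sphere of radius $\Lambda\ell$, with center $x_0$. For $y$ outside it, let $y^*$ be the inverse point and $\rho(y)=|y-x_0|/(\Lambda\ell)$. Then $|y-y^*|=2\Lambda\ell\sinh\log\rho(y)$. Every ordered pair of distinct points has the form $(y^*,y)$ for some such sphere. So we must show that $F=I_\alpha f$, with $f=v^p$, satisfies $F(y^*)\le\rho(y)^\gamma F(y)$.

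By concavity, $p\gamma\arsinh(\Lambda s)\le(n+\alpha)\arsinh s$ for $s\ge0$. Hence $f(\xi^*)\le\rho(\xi)^{n+\alpha}f(\xi)$ outside the sphere. Changing variables by inversion inside the sphere gives the identity of \cite{Li}:
\[
F(y)-\frac{F(y^*)}{\rho(y)^\gamma}=A_\alpha\int_{\rho(\xi)>1}\Big(\frac1{|y-\xi|^\gamma}-\frac1{(\rho(y)|y^*-\xi|)^\gamma}\Big)\Big(f(\xi)-\frac{f(\xi^*)}{\rho(\xi)^{n+\alpha}}\Big)d\xi.
\]
Both factors in the integrand are nonnegative.
\end{proof}

\begin{proof}[Proof of \eqref{harn} and of Theorem \ref{B}-(i)]
The regular function $v=u(t_0)$ satisfies
\[
v(x)/v(y)\le\min\{e^{C|x-y|},\,C\jb{x-y}^\gamma\}.
\]
Thus $v\in\mathcal C_\ell$ for small $\ell$. By Lemma \ref{kelvin}, all Picard iterates started at $t_0$ lie in $\mathcal C_\ell$. This proves \eqref{harn}.

A function in $\mathcal C_R$ is bounded at $x$ by a fixed multiple of its mean over $B_R(x)$. By Lemma \ref{kaplan},
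\begin{equation}\label{sup}
\|w\|_\infty\le C\big(R^\alpha(T-t)\big)^{-1/(p-1)}\quad\text{if }w\in\mathcal C_R,\ w\le u(t),\ R^\beta\ge T-t.
\end{equation}
In particular, for $p\le p_c$,
\begin{equation}\label{ode}
\|u(t)\|_\infty\le C(T-t)^{-1/(p-1)}.
\end{equation}

Now let $p<p_c$, and write $[w]=\limsup_{t\to T}(T-t)^{1/(p-1)}\|w(t)\|_\infty$. Define
\[
v_0=u,\qquad v_{k+1}(t)=\int_{t_0}^tS(t-s)I_\alpha(v_k^p(s))\,ds.
\]
By induction, $v_k\le u$ and $v_k(t)\in\mathcal C_{\Lambda^k\ell}$. So $[v_k]\to0$ by \eqref{sup}. It remains to show that $[u-v_k]=0$ for every $k$.

Assume this for some $k$. We have
\[
u-v_{k+1}=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)I_\alpha(u^p-v_k^p)\,ds.
\]
Split the Riesz kernel at $|x|=R$. By \eqref{ode}, the inner part contributes at most
\[
CR^\alpha\int_{t_0}^t\frac{\|u(s)-v_k(s)\|_\infty}{T-s}\,ds=o\big((T-t)^{-1/(p-1)}\big).
\]
For $|x|>R$ and $|y|<R$ we have $|x|^{-\gamma}\le2^\gamma|x-y|^{-\gamma}$. The outer part is therefore at most $2^\gamma$ times a mean of $u(t)$ over a ball of radius $R$. Lemma \ref{kaplan} now gives $[u-v_{k+1}]\le CR^{-\alpha/(p-1)}$. Let $R\to\infty$.
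\end{proof}

\section{The case $p\ge p_c$}

In this section $u_0\in L^2$. Let $q=p_c+1$ and $H=\dot H^{\alpha/2}\subset L^q$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Then $(I_\alpha f,v)=\int fv$. By Lemma \ref{basic}, $u^p$ and $\Delta u^p$ are bounded in $L^1\cap L^\infty$, locally in $t\in(0,T)$. Hence $u\in C^1((0,T);H)$ and $\Delta u\in C((0,T);H)$.

Fix $t_0\in(0,T)$. On $[t_0,T)$ we have $u\ge c\,\omega$, so $\|u\|$ and $\|u\|_\infty$ are bounded below. We write
\[
M=\|u\|^2,\quad P=\int u^{p+1},\quad \hat u=\frac u{\|u\|},\quad Q=\int\hat u^{p+1},\quad y=M^{-(p-1)/2}.
\]

\begin{proof}[Proof of Theorem \ref{B}-(iii)]
Let $N=\|u\|_\infty$ and $E=\frac12(\A u,u)-\frac P{p+1}$. Then $E'=-\|u_t\|^2$ and $P\ge(u,u_t)\ge-(p+1)E$.

\emph{Step 1. We have $\|u\|\le CN$.} If $E\ge0$ on $[t_0,T)$, then $\int_{t_0}^T\|u_t\|^2<\infty$, so $\|u\|$ is bounded. Otherwise $E<0$ near $T$, and there $Z=-EM^{-(p+1)/2}$ satisfies
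\begin{equation}\label{Z}
Z'\ge M^{-(p+1)/2}\Big(\|u_t\|^2-\frac{(u,u_t)^2}M\Big)=y\|\hat u_t\|^2.
\end{equation}
Hence $cM^{(p+1)/2}\le P\le CN^{p+1-q}M^{q/2}$. Since $p+1>q$, the claim follows.

\emph{Step 2. The lower bound.} By Step 1, $u/N$ is bounded in $L^q\cap L^\infty$. As $q<n(p-1)/\alpha$, Lemma \ref{basic} shows that $N$ is unbounded. The functions $N^{-p}I_\alpha(u^p)$ are bounded and uniformly equicontinuous in $x$. In particular $N(t')\le N(t)+C\int_t^{t'}N^p$ for $t<t'$. This gives $N\ge c(T-t)^{-1/(p-1)}$.

\emph{Step 3. The upper limit.} Suppose that $N\le C(T-t)^{-1/(p-1)}$. By Step 2 and \eqref{mild}, the functions $u/N$ are uniformly equicontinuous, so $\|u\|_q\ge cN$. Thus $\|u\|$ is comparable to $N$, and $y$ is comparable to $T-t$. It follows that $E<0$ near $T$ and $c\le Z\le Q\le C$.

By \eqref{Z}, there are $t_j\to T$ along which $y\|\hat u_t\|\to0$. The equation reads
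\[
y(\hat u_t+\A\hat u)+\mu\hat u=I_\alpha(\hat u^p),\qquad \mu=(u,u_t)M^{-(p+1)/2}\in[c,C].
\]
Translate $\hat u(t_j)$ so that its value at the origin is at least half its supremum. A subsequence converges locally uniformly to a nonzero $0\le W\in L^q\cap L^\infty$. The $L^q$ bound controls the tails of the Riesz integral, so $\mu_\infty W=I_\alpha(W^p)$ with $\mu_\infty>0$. By \cite[Theorem 1.2]{LL}, this equation has a positive solution in $L^{p+1}$ only if $p=p_c$. This is a contradiction.
\end{proof}

For the rest of the section $p=p_c$. Put $\mathcal E(U)=\frac12\|U\|^2-\frac1q\int|U|^q$. All bubbles have the same energy $\mathcal E_0$, and $\mathcal E(cW)\le\mathcal E_0$ for $c>0$. We use two known facts.
\begin{itemize}
\item[(F1)] Let $U_j\ge0$ be bounded in $H$, with $\mathcal E'(U_j)\to0$. Along a subsequence, $U_j=\sum_{i=1}^kW_{i,j}+o(1)$ in $H$, where the $W_{i,j}$ are bubbles and $(W_{i,j},W_{l,j})\to0$ for $i\ne l$.
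\item[(F2)] There is $\lambda_0<1$ such that $p\int W^{p-1}w^2\le\lambda_0\|w\|^2$ whenever $w$ is orthogonal in $H$ to the bubble $W$ and to its derivatives with respect to $x_0$ and $L$.
\end{itemize}
Fact (F1) follows from G\'erard's profile decomposition \cite{G}, as in the proof of \cite[Lemma 2.1]{DK}. Each nonzero profile is a bubble, so there are finitely many. The remainder tends to zero in $L^q$, and then in $H$ by the equation. For (F2) see \cite{CFW} and \cite[Section 3]{DK}.

\begin{lemma}\label{loj}
Let $U_j$ be as in {\rm(F1)}, with $\mathcal E(U_j)\to\mathcal E_\infty>0$. Along a subsequence,
\[
\mathcal E(U_j)\le\mathcal E_\infty+C\|\mathcal E'(U_j)\|^2.
\]
\end{lemma}

\begin{proof}
By (F1), $\mathcal E_\infty=k\mathcal E_0$ with $k\ge1$. Minimize $\|U_j-V\|$ over $V=\sum c_iW_i$, where each $c_iW_i$ is a multiple of a bubble within a small fixed distance of $W_{i,j}$. By asymptotic orthogonality, the minimizer is interior for large $j$. We drop the index $j$. Then $c_i\to1$, $(W_i,W_l)\to0$ for $i\ne l$, and $w=U-V\to0$. Also $w$ satisfies the orthogonality conditions of (F2) for every $W_i$.

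\emph{Step 1. We have $\mathcal E(V)\le k\mathcal E_0$.} Consider the disjoint sets $\Omega_i=\{W_i>W_l\text{ for all }l\ne i\}$. A stereographic projection takes $W_i^q\,dx$ to a multiple of the surface measure on $\mathbb S^n$. It takes $W_l/W_i$ to $b(1-\xi\cdot z)^{-\gamma/2}$, where $z\in\mathbb S^n$, $b>0$ and $|\xi|<1$.

The functions $(1-\xi\cdot z)^{-\gamma/2}$ are uniformly bounded below, and uniformly bounded in $L^r(\mathbb S^n)$ for $1<r<n/\gamma$. So $b$ is comparable to $(W_i,W_l)=\int W_i^pW_l$ and tends to zero. The Chebyshev and H\"older inequalities give
\begin{equation}\label{Om}
\int_{\R^n\setminus\Omega_i}W_i^q\to0,\qquad \int_{\Omega_i}W_i^pW_l=(1-o(1))(W_i,W_l).
\end{equation}
For $a_l\ge0$ and any $i$, we have $(\sum a_l)^q\ge\sum a_l^q+q\,a_i^p\sum_{l\ne i}a_l$. Using this on $\Omega_i$, we obtain
\[
\mathcal E(V)\le\sum_i\mathcal E(c_iW_i)+\Big(\frac12-1+o(1)\Big)\sum_{i\ne l}(W_i,W_l)\le k\mathcal E_0.
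\]

\emph{Step 2. We have $\mathcal E(U)\le\mathcal E(V)+C\|\mathcal E'(U)\|^2$.} Let $\Pi_i$ be the orthogonal projection onto the subspace in (F2) for $W_i$. Let $T_ih=p\,\Pi_iI_\alpha(W_i^{p-1}\Pi_ih)$. The $T_i$ are conjugates, by translations and dilations, of one compact self-adjoint operator of norm at most $\lambda_0$.

For $i\ne l$, the unitary operators given by the relative translations and dilations tend weakly to zero. Hence $\|T_iT_l\|\to0$, and $\|\sum T_i\|^m\le k\lambda_0^m+o(1)$ for every $m$. Taking $m$ large gives $\|\sum T_i\|\le1-c$.

For $\tilde U$ on the segment from $U$ to $V$, \eqref{Om} gives $\tilde U^{p-1}-\sum W_i^{p-1}\to0$ in $L^{n/\alpha}$. Therefore $\mathcal E''(\tilde U)(w,w)\ge\frac c2\|w\|^2$. By Taylor's formula,
\[
\mathcal E(V)\ge\mathcal E(U)-\|\mathcal E'(U)\|\,\|w\|+\tfrac c4\|w\|^2\ge\mathcal E(U)-C\|\mathcal E'(U)\|^2.\qedhere
\]
\end{proof}

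\begin{proof}[Proof of Theorem \ref{B}-(ii)]
\emph{Step 1. We have $\|\A u\|\le C\|u\|$ on $[t_0,T)$.} Let $K(t)$ be the supremum of $|\Delta u|/u$ over $\R^n\times[t_0,t]$. Put $f=u^p$ and $F=I_\alpha f$. By \eqref{harn}, $|\nabla u|\le Cu$, so $|\Delta f|\le C(K+1)f$. Also by \eqref{harn}, $f\le CF(x)$ on $B_2(x)$. Splitting the kernel with $\chi_r$ and using \eqref{cut}, we get
\[
|\Delta F|\le C\big(r^\alpha(K+1)+r^{-2}\big)F\le(K/2+C)F
\]
for a small fixed $r$. By \eqref{mild}, $K\le\max\{K(t_0),K/2+C\}$, so $K$ is bounded.

Thus $u=S(t-t_0)u(t_0)+I_\alpha g$ with $|\Delta g|\le Cg$. Since the Riesz kernel is positive, $\|\Delta I_\alpha g\|\le C\|I_\alpha g\|$. Hence $\|\Delta u\|\le C\|u\|$, which implies the claim.

\emph{Step 2. We have $M\to\infty$.} By Step 1, $M'=2P+O(M)$, so $e^{Ct}M$ is nondecreasing. Suppose that $M$ is bounded. Then $u$ is bounded in $L^q$, and in $L^\infty$ by \eqref{harn}. Fix $s$ with $n/\gamma<s<q=n(p-1)/\alpha$. The Hardy--Littlewood--Sobolev inequality gives $\|I_\alpha(u^p)\|_s\le C\|u\|_q^{p-1}\|u\|_s$. So $u$ is bounded in $L^s$, contrary to Lemma \ref{basic}.

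\emph{Step 3. The rate.} Let $G=I_\alpha(\hat u^p)-Q\hat u$. By Step 1, $\hat u_t=G/y+O(1)$ in $H$. Since $(\hat u,\hat u_t)=0$, we get
\[
Q'=q\,(G,\hat u_t)\ge\frac{\|G\|^2}y-Cy,\qquad y'=-(p-1)Q+O(y).
\]
By Sobolev's inequality $Q$ is bounded, so it has a limit $Q_\infty$. If $Q_\infty=0$, then $Q(t)\le C\int_t^Ty\le Cy(t)$. This gives $|y'|\le Cy$, contrary to $y\to0$. Hence $Q_\infty>0$ and
\begin{equation}\label{y}
y(t)=(1+o(1))(p-1)Q_\infty(T-t).
\end{equation}

\emph{Step 4. Convergence.} We claim that $Q_\infty-Q\le C\|G\|^2$ near $T$. Otherwise there are $t_j\to T$ at which $Q_\infty-Q>j\|G\|^2$. In particular $G(t_j)\to0$. The functions $U_j=Q^{-1/(p-1)}\hat u$ at these times satisfy
\[
\mathcal E'(U_j)=-Q^{-p/(p-1)}G,\qquad \mathcal E(U_j)=\Big(\frac12-\frac1q\Big)Q^{-2/(p-1)}.
\]
Lemma \ref{loj} then gives a contradiction, and the claim follows.

In the variable $\sigma=-\log(T-t)$, Step 3 gives
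\[
Q_\sigma\ge c\|G\|^2-Ce^{-2\sigma},\qquad \|\hat u_\sigma\|\le C(\|G\|+e^{-\sigma}).
\]
By the claim, $Q_\infty-Q\le Ce^{-c\sigma}$. It follows that $\int_\sigma^\infty\|G\|^2\le Ce^{-c\sigma}$, and so $\int^\infty\|\hat u_\sigma\|\,d\sigma<\infty$. Thus $\hat u$ converges in $H$ to some $\hat u_\infty\ge0$ of norm one with $I_\alpha(\hat u_\infty^p)=Q_\infty\hat u_\infty$.

The function $W=Q_\infty^{-1/(p-1)}\hat u_\infty$ is therefore a bubble, and \eqref{y} gives the stated convergence in $H$. By \eqref{harn} and \eqref{ode}, the normalized solutions are uniformly Lipschitz. Hence the convergence is also uniform.
\end{proof}

\section{Bounded solutions that cannot be continued}\label{secC}

Assume $p\le n/\gamma+1/4$, and put $r=\max\{1,n/\gamma-1/2\}$. Then $p-1\le r-1/4$ and $r<n/\gamma<p$.

\begin{lemma}\label{morrey}
Let $0<\sigma<\gamma$ and $0\le z\le N\jb{x}^{-\sigma}$. Suppose that every ball $B$, of radius $R$, satisfies
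\begin{equation}\label{M}
\Big(\frac1{|B|}\int_Bz^r\Big)^{(p-1)/r}\le DR^{-\alpha}.
\end{equation}
Then $I_\alpha(z^p)\le CDN\jb{x}^{-\sigma}$, where $C=C(n,\alpha,\sigma)$.
\end{lemma}

\begin{proof}
On the set $|y-x|\le\jb{x}/2$ we have $z(y)\le N_x:=2^\sigma N\jb{x}^{-\sigma}$. Dyadic decomposition around $x$ bounds its contribution by
\[
C\sum_{R\in2^{\mathbb Z}}R^\alpha\min\big\{N_x^p,\ N_x^{p-r}(DR^{-\alpha})^{r/(p-1)}\big\}\le CDN_x.
\]
Here we split the sum at $R^\alpha N_x^{p-1}=D$ and used $r/(p-1)\ge r/(r-1/4)>1$.

On the complement, $|x-y|\ge c(\jb{x}+\jb{y})$. By \eqref{M} and H\"older's inequality, $\int_{B_R}z^{p-1}\le CDR^\gamma$. So the complement contributes at most
\[
CDN\sum_{j\ge0}2^{j(\gamma-\sigma)}(\jb{x}+2^j)^{-\gamma}\le CDN\jb{x}^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Note that $\kappa\to0$ as $p\downarrow n/\gamma$. We may assume $p\le\min\{p_c,\pF\}$ and $2\kappa\le\gamma$. Then $T<\infty$ by \cite{FT} and comparison with compactly supported data. Write $u=S(t)u_0+z$, where $z(t)=I_\alpha g(t)$ with $g\ge0$. The constants $C_1,C_2,C_3$ below depend only on $n,\alpha,\beta$.

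\emph{Step 1. A small constant in \eqref{M}.} Let $B=B_R(x_0)$, and let $\zeta$ be as in Lemma \ref{kaplan}. Since $r\gamma<n$, Minkowski's inequality and \eqref{Iz} give
\begin{equation}\label{mink}
\Big(\frac1{|B|}\int_Bz^r\Big)^{1/r}\le CR^{-\gamma}\int g(y)\jb{(y-x_0)/R}^{-\gamma}dy\le C_1b\int g\,I_\alpha\zeta\le C_1b\int u\zeta.
\end{equation}
Take $b=2\kappa$ and $\tau=T-t$ in Lemma \ref{kaplan}. For $R^\beta\ge T-t$, we find that $z(t)$ satisfies \eqref{M} with
\[
D=\frac{C_2\kappa}{T-t}.
\]
For smaller $R$, the left side of \eqref{M} is at most $C/(T-t)$ by \eqref{ode}, while $R^{-\alpha}\ge(T-t)^{-\alpha/\beta}$. Hence \eqref{M} holds for all balls once $t\ge t_1$, with $t_1$ close enough to $T$. We also require $T-t_1\le1$.

\emph{Step 2. Boundedness.} Fix $\sigma\in(\alpha\gamma/n,\gamma)$, depending only on $n$ and $\alpha$. Let $N(t)=\sup_x\jb{x}^\sigma z(x,t)$. We have $u^p\le2^pz^p+C\omega^p$. So \eqref{mild}, \eqref{wt} and Lemma \ref{morrey} give
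\[
N(t)\le C+C_3\kappa\int_{t_1}^t\frac{N(s)}{T-s}\,ds.
\]
Therefore $N(t)\le C(T-t)^{-C_3\kappa}$. Since $\sigma p>\alpha$,
\[
\|I_\alpha(u^p(t))\|_\infty\le C(T-t)^{-C_3\kappa p}.
\]
Choose $p_0$ so that $C_3\kappa p<1$ for $p<p_0$. The right side is then integrable up to $T$, and $u$ is bounded.

\emph{Step 3. No continuation.} Suppose that $u(x_1,T_1)<\infty$ for some $x_1$ and some $T_1>T$. For $t<T$, use \eqref{mink} and Lemma \ref{kaplan} with $b=\gamma$ and $\tau=T_1-t$. This gives \eqref{M} for $R^\beta\ge T_1$, with $D$ independent of $t$. Step 2 gives the same for smaller balls.

By Lemma \ref{morrey} and Gronwall's lemma, $u\le C_\sigma\jb{x}^{-\sigma}$ on $[0,T)$ for every $\sigma<\gamma$. Since $\kappa>0$, we can take $\sigma>\alpha/(p-1)$. Then $I_\alpha(u^{p-1})$ is bounded up to $T$, which contradicts Lemma \ref{basic}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} G. Aishwarya, D. Li, The Kneser--Poulsen phenomena for entropy, arXiv:2409.03664.
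\bibitem{BCT} J. Bennett, A. Carbery, T. Tao, On the multilinear restriction and Kakeya conjectures, Acta Math. 196 (2006), 261--302.
\bibitem{BC} K. Bezdek, R. Connelly, Pushing disks apart: the Kneser--Poulsen conjecture in the plane, J. Reine Angew. Math. 553 (2002), 221--236.
\bibitem{Br} S. Brendle, Convergence of the Yamabe flow for arbitrary initial energy, J. Differential Geom. 69 (2005), 217--278.
\bibitem{CDW} T. Cazenave, F. Dickstein, F. B. Weissler, An equation whose Fujita critical exponent is not given by scaling, Nonlinear Anal. 68 (2008), 862--874.
\bibitem{CFW} S. Chen, R. L. Frank, T. Weth, Remainder terms in the fractional Sobolev inequality, Indiana Univ. Math. J. 62 (2013), 1381--1397.
\bibitem{CLO} W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.
\bibitem{Cs} B. Csik\'os, On the volume of the union of balls, Discrete Comput. Geom. 20 (1998), 449--461.
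\bibitem{DK} N. De Nitti, T. K\"onig, Stability with explicit constants of the critical points of the fractional Sobolev inequality and applications to fast diffusion, J. Funct. Anal. 285 (2023); arXiv:2211.10634.
\bibitem{FK} A. Z. Fino, M. Kirane, Qualitative properties of solutions to a time-space fractional evolution equation, Quart. Appl. Math. 70 (2012), 133--157.
\bibitem{FT} A. Z. Fino, B. T. Torebek, Parabolic problems whose Fujita critical exponent is not given by scaling, arXiv preprint, December 2025.
\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.
\bibitem{G} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.
\bibitem{GK} Y. Giga, R. V. Kohn, Characterizing blowup using similarity variables, Indiana Univ. Math. J. 36 (1987), 1--40.
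\bibitem{GOX} Y. Guo, Y. Ouyang, J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.
\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, C. R. Acad. Sci. Paris S\'er. I 319 (1994), 141--145.
\bibitem{K} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, Comm. Pure Appl. Math. 16 (1963), 305--330.
\bibitem{LL} Y. Lei, C. Li, Sharp criteria of Liouville type for some nonlinear systems, Discrete Contin. Dyn. Syst. 36 (2016), 3277--3315; numbering as in arXiv:1301.6235.
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.
\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.
\bibitem{MT} M. Majdoub, B. T. Torebek, Lifespan estimates and blow-up rates for fractional Hardy--H\'enon equations, arXiv:2606.26555.
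\bibitem{Ma} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, Liouville theorems for some classes of nonlinear nonlocal problems, Proc. Steklov Inst. Math. 248 (2005).
\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021), 1113--1136.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.
\bibitem{X} J. Xiong, A dual Yamabe flow and related integral flows, arXiv:2312.15852.
\bibitem{Ye} R. Ye, Global existence and convergence of Yamabe flow, J. Differential Geom. 39 (1994), 35--50.
\end{thebibliography}
\end{document}
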